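# Hysteresis in the One-Dimensional Anti-Ferromagnetic Random-Field Ising Model from an Arbitrary Initial State

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the zero-temperature dynamics of the anti-ferromagnetic random field Ising chain in a slowly varying field, starting from any stable state. The random field may have any continuous distribution, and the initial spins may depend on it in any way. The history of each spin is given explicitly in terms of a recursion on four numbers. The magnetization of an ensemble of initial states follows from a closed linear system for two functions of the field. Several cases are evaluated explicitly, and the known major loop is a special case.

## 1. Introduction

Shukla, Roy and Ray [1,2] calculated the zero-temperature hysteresis loop of the anti-ferromagnetic random field Ising chain under two restrictions. The random field had a rectangular distribution of half-width $\Delta\le|J|$, and all spins were parallel at the start. Kurbah and Shukla [3] lifted the first restriction. The second was left as an open problem in [1], and to our knowledge it has remained open. We remove it here.

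For the ferromagnet, Shukla and Kharwanlang [4] treated random initial configurations. They used the abelian property and the fact that no spin turns down in an increasing field. Neither is available in the anti-ferromagnet, where the initial state also changes the character of the response. Avalanches on the major loop contain at most three spins, whereas we shall meet avalanches of any length. Deutsch, Dhar and Narayan [5] found numerically that return point memory holds for states descended from saturation, but can fail for other stable states.

The energy is

$$H=-J\sum_i s_is_{i+1}-\sum_i(h_i+h_a)s_i ,\qquad J<0,\quad s_i=\pm1. \tag{1}$$

The quenched fields $h_i$ are independent and have a common continuous distribution. A spin flips when this lowers the energy, and the applied field $h_a$ is changed only when all spins are stable. We use the variables

$$n_i=\frac{1+s_i}{2},\qquad \theta_i=-\frac{h_i}{2|J|},\qquad t=1+\frac{h_a}{2|J|}, \tag{2}$$

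and call $t$ the field. A state is stable if, at every site,

$$n_i=1\iff t\ge\theta_i+n_{i-1}+n_{i+1}. \tag{3}$$

At $t=t_0$ the chain is in a stable state $n_i=\nu_i$, about which nothing else is assumed. The field is then increased. Our main results are equation (12) for the history of each spin, and equations (13)–(17) for the magnetization per spin $m(t)$.

We use the idea that a spin which has not flipped screens its two sides from each other. This comes from [1–3] and from random sequential adsorption [6]. Recursions for whole histories are the subject of the dynamic cavity method [7]. They are implicit in general, and become tractable for dynamics which never reverses a flip [8]. The new step here is to separate the reversals into two kinds. Those of the first kind obey a closed recursion on four numbers. Those of the second kind do not act back on this recursion, and they interact over at most four sites.

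## 2. The Reduced Dynamics

With probability one, the numbers $t_0$ and $\theta_i,\theta_i+1,\theta_i+2$ (for all $i$) are distinct, and we assume this. We work first on a finite piece of the chain whose end spins are frozen at their initial values. This amounts to giving them $\theta=\pm\infty$. The infinite chain is reached in section 6. We write $x\vee y=\max(x,y)$ and $x\wedge y=\min(x,y)$. A spin *rises* when it flips up and *falls* when it flips down.

**Rule-1:** The flips at a given field form one avalanche. One spin rises, and two independent branches of alternately falling and rising spins run outward from it. No spin flips twice.

Only one threshold is crossed at a time, so at most one spin becomes unstable. Its rise can only make its neighbors fall. Such a fall makes the first spin more stable and can only make the next spin outward rise, and so on (see also [5]).

A branch is therefore never reflected. To find the next flip of site $i$, we may hold $i$ in its present state, evolve the two sides separately, and look for the first field at which (3) fails at $i$. We call this *screening*.

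Call site $i$ *low* if $t<\theta_i+1$, and *high* otherwise. By (3), two adjacent up spins in a stable state are both high, and two adjacent down spins are both low. A spin which rises next to an up spin is high.

Let $\psi_i\ge t_0$ be the first field at which site $i$ is both high and up. From $\psi_i$ onward we call the site *set*, whatever its spin does later.

**Rule-2:** A set spin can fall only when both its neighbors are set.

A high spin falls only when both neighbors are up. One of them has just risen next to it. The other was up together with it in the stable state before the avalanche. Both are therefore high and up.

Thus a site which is not yet set always finds its set neighbors up. If set spins are forbidden to fall, neither the fields $\psi_i$ nor the histories before them are changed. We call this the *reduced dynamics*, and use it in sections 3 and 4. The only falls left in it are those of low spins, which we call *early falls*.

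**Rule-3:** In the reduced dynamics, an early fall is caused by the rise of a neighbor, which is thereby set. The fallen spin does not rise again while it is low.

The neighbor has risen next to an up spin, so it is high and stays up for ever. A low spin cannot rise next to it.

## 3. The Half Chain

Consider the sites $i,i+1,\dots$ with the spin at $i-1$ prescribed. We define:

- $U_i$, the set of fields $t\ge t_0$ at which $i$ is up when $i-1$ is held down, and $\alpha_i=\min U_i$;
- $\varphi_i$, the field at which $i$ rises when $i-1$ is held up, with $\varphi_i=t_0$ if $\nu_i=1$.

For a set of fields $U$, let

$$T(x,y;U)=\min\{t\ge x:\ t\notin U\ \text{ or }\ t\ge y\}. \tag{4}$$

Suppose $\nu_i=0$. Until $i$ rises, site $i+1$ is up exactly on $U_{i+1}$. If $i-1$ is up, then $i$ rises when it is high and $i+1$ is down, or else at $\theta_i+2$. Hence

$$\varphi_i=T\big((\theta_i+1)\vee t_0,\ \theta_i+2;\ U_{i+1}\big)\qquad(\nu_i=0). \tag{5}$$

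Next suppose that $i$ has been down from $t_0$ until a field $r$, and that $i-1$ is down from $r$ onward. Let $U_i(r)$ be the set of fields at which $i$ is then up. With $x=\theta_i\vee r$,

$$U_i(r)=\begin{cases}[\,T(x,\theta_i+1;U_{i+1}),\ \infty), & \alpha_{i+1}\le x,\\[2pt] [\,x,\infty)\setminus[\,\varphi_{i+1},\ \theta_i+1), & \alpha_{i+1}>x.\end{cases} \tag{6}$$

An interval $[a,b)$ is empty if $a\ge b$.

To derive (6), note that in both cases $i$ first rises at $a=T(x,\theta_i+1;U_{i+1})$. It remains to see whether it has an early fall.

In the first case, if $i$ is low at $a$, then $i+1$ has been up and is down again. By Rule-3, site $i+2$ is set. Site $i+1$ is low at $a$, since it is down next to a down spin. With both neighbors up, it cannot rise before $\theta_{i+1}+2>a+1\ge\theta_i+1$. So $i$ has no early fall.

In the second case $a=x$. Site $i+1$ is low at $x$ and has never been up, so it rises at $\varphi_{i+1}$. If $i$ is still low at that field, it falls. It rises again on turning high, because its left neighbor is down. This proves (6).

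The second argument also applies to a site which is up initially. Thus

$$U_i=U_i(t_0)\quad(\nu_i=0),\qquad U_i=[t_0,\infty)\setminus[\varphi_{i+1},\theta_i+1)\quad(\nu_i=1). \tag{7}$$

Equations (5)–(7) give the pair $\mathcal M_i=(U_i,\varphi_i)$ in terms of $\theta_i$, $\nu_i$ and $\mathcal M_{i+1}$. The set $U_i$ is a half line with at most one gap, so $\mathcal M_i$ consists of at most four numbers. If there is a gap, it ends at $\theta_i+1$, and $\alpha_i=\theta_i\vee t_0$. A bar will denote the corresponding quantities for the half chain $i,i-1,\dots$.

We need two properties of this recursion.

**Rule-4:** Let $\nu_i=0$ and $t_0\le x\le y\le x+1$. Then $\alpha_i>x$ and $\varphi_i\le y$ hold together if and only if

$$x<\theta_i+1\le y,\qquad \nu_{i+1}=1,\qquad \theta_{i+1}>\theta_i,\qquad x<\varphi_{i+2}\le y\wedge(\theta_{i+1}+1).$$

In that case $U_{i+1}$ has a gap, and $\varphi_i<t_0+1$.

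Suppose $\alpha_i>x$ and $\varphi_i\le y$. The first inequality gives $\theta_i+1>x$, so $\theta_i+2>y$. The second gives $\theta_i+1\le y$, so $\theta_i\le x$. By (5) and (6), $U_{i+1}$ contains $[\theta_i\vee t_0,x]$ and misses a point of $[\theta_i+1,y]$. It therefore has a gap which begins in $(x,y]$ and ends at $\theta_{i+1}+1>\theta_i+1$.

A set with a gap starts at $\theta_{i+1}\vee t_0$, and this may not exceed $\theta_i\vee t_0$. So it starts at $t_0$. As the initial state is stable and $\nu_i=0$, this means $\nu_{i+1}=1$, and the gap begins at $\varphi_{i+2}$.

Conversely, under the stated conditions $U_{i+1}$ contains $[t_0,x]$, so $\alpha_i>x$. Equation (5) gives $\varphi_i=(\theta_i+1)\vee\varphi_{i+2}\le y$. This field is less than $\theta_{i+1}+1<t_0+1$.

**Rule-5:** If $\theta_i<\theta_{i+1}<\theta_{i+2}<\theta_{i+3}$, then $\mathcal M_i$ does not depend on the sites beyond $i+3$.

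A gap in $U_j$ requires $\nu_{j+1}=0$ and $\theta_{j+1}+1\le\varphi_{j+1}<\theta_j+1$. So $U_i$, $U_{i+1}$ and $U_{i+2}$ have no gaps. For $j=i$ and $j=i+1$, equations (6) and (7) now give:

- $\alpha_j=t_0$ if $\nu_j=1$;
- $\alpha_j=(\theta_j+1)\vee t_0$ if $\nu_j=0$ and $\nu_{j+1}=1$;
- $\alpha_j=\theta_j\vee t_0$ if $\nu_j=\nu_{j+1}=0$, since then $\alpha_{j+1}>\theta_j\vee t_0$.

This fixes $U_i$ and $U_{i+1}$, and hence $\varphi_i$.

## 4. Setting of a Spin

We now join two half chains at site $i$. We determine $\psi_i$ and the interval $I_i$ on which $i$ is both low and up.

If $\nu_i=1$, put $a_i=t_0$. Otherwise let $a_i$ be the first field $t\ge\theta_i\vee t_0$ outside $\bar U_{i-1}\cup U_{i+1}$, with $a_i=\infty$ if there is none. There are three cases.

(a) The site is high and up at $t_0$. Then $I_i$ is empty and $\psi_i=t_0$.

(b) $\nu_i=0$ and $a_i\ge\theta_i+1$. By screening, the site does not rise while it is low, so $I_i$ is empty. Once it is high, one down neighbor is enough. Hence

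$$\psi_i=T\big((\theta_i+1)\vee t_0,\ \theta_i+2;\ \bar U_{i-1}\cap U_{i+1}\big). \tag{8}$$

(c) $a_i<\theta_i+1$. The site is low and up at $a_i$, with both neighbors down. Call a neighbor *fresh* if it has not been up so far. This is the case if $\nu_i=1$, or if its $\alpha$ exceeds $a_i$.

While $i$ is up, a fresh neighbor rises at its $\varphi$. A neighbor which is not fresh has had an early fall. As in the first case of (6), it cannot rise while $i$ is low and up. Let $b_i$ be the smallest of $\theta_i+1$ and the values of $\varphi$ for the fresh neighbors. Then $I_i=[a_i,b_i)$.

If $b_i=\theta_i+1$, then $\psi_i=\theta_i+1$. Otherwise $i$ has an early fall at $b_i$. Say it is caused by the left neighbor; the other case is the mirror image. The left neighbor is now set, so $i$ must wait until it is high and its right neighbor is down. Thus

$$\psi_i=T(\theta_i+1,\ \theta_i+2;\ W),\qquad W=\begin{cases}U_{i+1}(b_i)&\text{if $i+1$ is fresh,}\\ U_{i+1}&\text{otherwise.}\end{cases} \tag{9}$$

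Here $W$ describes the right neighbor after $b_i$, as long as $i$ stays down. A fresh neighbor has been down until $b_i$, so (6) applies to it. Any other neighbor has a set spin on its right. It is then up exactly when it is high, which is what $U_{i+1}$ prescribes after $b_i$.

Every early fall occurs before $t_0+1$. If $\nu_i=1$, this holds because $\theta_i<t_0$. If $\nu_i=0$, apply Rule-4 with $x=a_i$ and $y=b_i$ to the neighbor which causes the fall.

## 5. Creation and Destruction of New Singlets

We return to the true dynamics. Extending the usage of [1], we call a set spin which has fallen a *new singlet*. Its neighbors are high and have a down neighbor, so they stay up. A new singlet at site $i$ is therefore destroyed exactly at $\theta_i+2$. It remains to find when it is created.

Put $M_i=\psi_{i-1}\vee\psi_i\vee\psi_{i+1}$, and call $i$ *exposed* if $M_i<\theta_i+2$. By Rule-2, only exposed sites can become new singlets.

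**Rule-6:**

(a) An exposed site has a neighbor with a strictly larger $\psi$.

(b) If $i$ is exposed and $\psi_{i-1}<\psi_i<\psi_{i+1}$, then $i+2$ has an early fall and $i+1$ is not exposed.

(c) At most four consecutive sites are exposed.

These statements concern only the reduced dynamics, and we prove them there.

For (a), suppose $\psi_i\ge\psi_{i\pm1}$. If $\psi_i=t_0$, the three spins are up initially, and stability gives $\theta_i+2\le t_0$.

Now let $\psi_i>t_0$. Adjacent sites cannot become set at the same field above $t_0$: they do not rise in the same avalanche, and when an up spin turns high its neighbors are down and nothing flips. So both neighbors were set earlier, and $i$ can rise only at $\theta_i+2$. In either case $i$ is not exposed.

For (b), site $i-1$ is set before $\psi_i$, so $i$ rises at $\psi_i$. Since $\psi_i<\theta_i+2$, site $i+1$ is down at that moment. It has either just had an early fall or been down next to a down spin. So it is low, and $\theta_{i+1}>\theta_i$. It follows that

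$$\psi_{i+1}<\theta_i+2<\theta_{i+1}+2 .$$

The same argument now shows that $i+2$ is down when $i+1$ rises, and that $\theta_{i+2}>\theta_{i+1}$.

In particular $i+2$ is not set at $\psi_i$, so it did not make $i+1$ fall at that field. Hence $i$ and $i+1$ were both down just before $\psi_i$. But

$$\theta_{i+1}\le\psi_{i+1}-1<\theta_i+1\le\psi_i ,$$

so $i+1$ could be down then only because $i+2$ was up. Thus $i+2$ falls while $i+1$ is still down. By Rule-3, the fall is caused by $i+3$, which is set. From $\psi_{i+1}$ onward, site $i+2$ lies between two set spins. Therefore $\psi_{i+2}=\theta_{i+2}+2>\theta_{i+1}+2$, and $i+1$ is not exposed.

For (c), suppose the sites $-2,\dots,2$ are all exposed. By (a) we may take $\psi_1>\psi_0$, reflecting the chain if necessary. Applying (a) to site 1 gives $\psi_2>\psi_1$. Then (b) says that site 2 is not exposed, a contradiction.

Site $i$ falls at the first field in $[M_i,\theta_i+2)$ at which neither neighbor is a new singlet. Let $C_i$ be the interval on which $i$ is a new singlet when $i-1$ is forbidden to become one. Screening gives

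$$C_i=\big[\,T(M_i,\theta_i+2;C_{i+1}),\ \theta_i+2\big). \tag{10}$$

In the full chain, $i$ is a new singlet on $[\gamma_i,\theta_i+2)$, where

$$\gamma_i=T\big(M_i,\ \theta_i+2;\ \bar C_{i-1}\cup C_{i+1}\big). \tag{11}$$

These intervals are empty at sites which are not exposed. By Rule-6(c), we get the exact $\gamma_i$ by starting (10) with $C_{i+4}$ and $\bar C_{i-4}$ empty.

## 6. Magnetization Curve

Collecting the results, **for every stable initial state, the set of fields at which spin $i$ is up is**

$$I_i\ \cup\ \Big([\psi_i,\infty)\setminus[\gamma_i,\theta_i+2)\Big). \tag{12}$$

For $i=0$, this expression involves $\psi_j$ only for $|j|\le4$. It is therefore an explicit function of $(\theta_j,\nu_j)$ for $|j|\le5$, together with $\bar{\mathcal M}_{-6}$ and $\mathcal M_6$.

A given block of four thresholds is increasing with probability $1/24$. By Rule-5, the history of a spin is determined by the sites within distance $5+4k$, except on an event of probability at most $2(23/24)^k$. This event does not involve the initial spins. Each history thus becomes independent of the frozen ends as they recede, and (12) holds on the infinite chain.

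A branch of an avalanche stops when it creates a new singlet, because the next spin is already up. Since early falls cease at $t_0+1$, no avalanche has more than three spins once $h_a$ has increased by $2|J|$.

We now average over a translation invariant ensemble of sequences $(\theta_i,\nu_i)$. Attach a label $\xi_i$ to the bond on the left of site $i$, in such a way that the two sides of the bond are independent when $\xi_i$ is given. Let $K_\nu(d\theta)$ be the transition kernel from $\xi_i$ to $\xi_{i+1}$, restricted to $\nu_i=\nu$ and $\theta_i\in d\theta$.

Such labels always exist, since $\xi_i$ may be the whole left half of the chain. Saturation needs no labels. For a spin pattern generated by a finite Markov chain independently of the random fields, the $K_\nu$ are finite matrices.

Conditionally on $\xi_i$, and for arguments not less than $t_0$, define

$$\begin{aligned}V(s)&=\mathrm{Prob}(\alpha_i>s), & \Phi(y)&=\mathrm{Prob}(\nu_i=0,\ \varphi_i\le y),\\ N(s,y)&=\mathrm{Prob}([s,y]\subset U_i), & D(x,y)&=\mathrm{Prob}(\alpha_i>x,\ \varphi_i\le y).\end{aligned}$$

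These are column vectors indexed by the label. We write $\mathbf 1$ for the constant vector. Equations (6) and (5) give

$$V(s)=\int_{\theta>s}K_0(d\theta)\mathbf 1+\int_{s-1<\theta\le s}K_0(d\theta)\,N(\theta\vee t_0,s), \tag{13}$$

$$\Phi(y)=\int_{\theta\le y-1}K_0(d\theta)\mathbf 1-\int_{y-2<\theta\le y-1}K_0(d\theta)\,N\big((\theta+1)\vee t_0,y\big). \tag{14}$$

The set $U_i$ fails to contain $[s,y]$ if $\alpha_i>s$, or if $\alpha_i\le s$ and its gap meets $[s,y]$. Writing $y_\theta=y\wedge(\theta+1)$, we have

$$N(s,y)=\mathbf 1-V(s)-\int_{s-1<\theta\le s}\Big[K_1(d\theta)\Phi(y_\theta)+K_0(d\theta)D(\theta\vee t_0,y_\theta)\Big]. \tag{15}$$

This uses $D(x,y)$ only for $y\le x+1$, where Rule-4 gives

$$D(x,y)=\int_{x-1<\theta\le y-1}K_0(d\theta)\int_{\theta'>\theta}K_1(d\theta')\big[\Phi(y_{\theta'})-\Phi(x)\big]. \tag{16}$$

Substituting (16) and (15) into (13) and (14) gives a closed linear system for $V$ and $\Phi$. The required solution is obtained by iterating inward from a frozen end, one site for each factor $K$. By Rule-5, the error after $4k$ sites, averaged over the label, is at most $(23/24)^k$.

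These two functions determine the whole conditional law $R$ of $\mathcal M_i$. The event that $U_i$ has the gap $[y,\theta+1)$ has weight

$$K_1(d\theta)\,d\Phi(y)+K_0(d\theta)\,d_yD(\theta\vee t_0,y),\qquad y<\theta+1 .$$

Together with $V$, this gives the law of $U_i$. The joint law of $(\alpha_i,\varphi_i)$ follows, because both are functions of $\theta_i$, $\nu_i$ and $U_{i+1}$.

When there is a gap, $\varphi_i=t_0$ if $\nu_i=1$. If $\nu_i=0$, a gap implies $\theta_{i+1}<\theta_i$, and (5) gives $\varphi_i=\theta_i+2$. So $R$ is known on the gap event. Subtracting this part from the law of $(\alpha_i,\varphi_i)$ gives $R$ on the complement.

Let $\langle\cdot\rangle$ denote the average over the leftmost label. With $n_0(t)$ read from (12), the magnetization is

$$m(t)=-1+2\sum_{\nu_{-5},\dots,\nu_5}\int\Big\langle \bar R(d\bar{\mathcal M}_{-6})\,K_{\nu_{-5}}(d\theta_{-5})\cdots K_{\nu_5}(d\theta_5)\,R(d\mathcal M_6)\Big\rangle\,n_0(t). \tag{17}$$

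For an ergodic ensemble, this is also the magnetization of almost every single realization.

A decreasing field is covered by the symmetry $(s_i,h_i,h_a)\to(-s_i,-h_i,-h_a)$. Each monotone sweep ends in a stable state, which is an admissible initial state for the next. The solution therefore applies to any loop, begun in any stable state.

## 7. Explicit Curves

### States without early falls

Call an initial state *quiet* if neither $U_i$ nor $\bar U_i$ has a gap at any initially up site. By Rule-4, there are then no gaps and no early falls at all. In this case $N(s,y)=\mathbf 1-V(s)$, and (13) becomes

$$V(s)=\int_{\theta>s-1}K_0\mathbf 1-\int_{s-1<\theta\le s}K_0\,V(\theta\vee t_0). \tag{18}$$

We suppress $d\theta$ from now on. For $t<x+2$,

$$D(x,t)=\int_{x<\theta\le t-1}K_0\,V(\theta+1)+\int_{x-1<\theta\le t-2}K_0\,[\mathbf 1-V(\theta\vee t_0)]. \tag{19}$$

The first term counts sites with $\theta>x$, which must have $\varphi=\theta+1$. The second counts sites held down by their right neighbor, which have $\varphi=\theta+2$.

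Equation (17) now reduces to

$$m(t)=1-2\,[P_1(t)+P_2(t)+P_3(t)], \tag{20}$$

where the three terms count three kinds of down spins. Put $x=\theta\vee t_0$ and $x'=(\theta+1)\vee t_0$.

The first kind has never been up. A spin with $\theta>t-2$ can have risen in two ways. It rises at $x$ if both neighbors are down there. It rises at $x'$ if one neighbor was up at $x$ and the other is still down at $x'$. Hence

$$\begin{aligned}P_1={}&\int_{\theta>t-2}\langle K_0\mathbf 1\rangle-\int_{t-2<\theta\le t}\langle\bar V(x)K_0V(x)\rangle\\&-\int_{t-2<\theta\le t-1}\big\langle[\mathbf 1-\bar V(x)]K_0V(x')+\bar V(x')K_0[\mathbf 1-V(x)]\big\rangle .\end{aligned} \tag{21}$$

The other down spins are new singlets. By Rule-6(a,b), in a quiet state an exposed site is set no later than either neighbor.

Suppose it is set strictly before both. Then the neighbors have been down from the start, and the site has been up since $x$. The neighbors are not exposed, so the site falls as soon as both have risen. This gives

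$$P_2=\int_{t-2<\theta\le t-1}\big\langle\bar D(x,t)K_0D(x,t)+\bar\Phi(t)K_1\Phi(t)\big\rangle . \tag{22}$$

Otherwise the site belongs to exactly one adjacent pair of initially up spins. A member of such a pair can be down at $t$ only if its $\theta$ exceeds $t-2$ and its outer neighbor has risen. If at least one member meets these conditions, exactly one is down. With $K^*=\int K_1$ and $K^t=\int_{\theta>t-2}K_1$,

$$P_3=\big\langle\bar\Phi(t)K^tK^*\mathbf 1+K^*K^t\Phi(t)-\bar\Phi(t)K^tK^t\Phi(t)\big\rangle . \tag{23}$$

### The state of minimum energy

A state whose energy cannot be lowered by any finite rearrangement is quiet. To see this, write the energy as $4|J|\sum_i[n_in_{i+1}+(\theta_i-t_0)n_i]$ plus a constant. Suppose $\nu_j=1$ and $U_j$ has a gap. Then $\nu_{j\pm1}=0$ and $\theta_{j+1}+1\le\varphi_{j+1}<\theta_j+1$. There are three possibilities.

- If $\nu_{j+2}=0$, moving the up spin from $j$ to $j+1$ lowers the energy.
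- If $\varphi_{j+1}=\theta_{j+1}+2$, then $\theta_{j+1}+1<\theta_j$. The move lowers the energy even if it creates an up pair.
- Otherwise $\nu_{j+2}=1$ and $U_{j+2}$ has a gap, and we repeat the argument at $j+2$.

The repetition ends almost surely, because each step needs a decreasing pair of thresholds. Moving all the up spins encountered one step to the right then lowers the energy, a contradiction. Thus (18)–(23), with the kernel of the minimum energy state, give the magnetization curve which starts from equilibrium.

### Saturation

Here $K_1=0$, and $K_0$ is the distribution of $\theta$. As a check, take the rectangular distribution with $\Delta\le|J|$. Only the order of the thresholds matters. We may therefore take $\theta$ uniform on $[0,1]$, with $t=p$, $1+p$ and $2+p$ on ramps I, II and III of [1]. Plateau-I is at $t=1$ and plateau-II at $t=2$.

Equation (18) gives

$$V(p)=e^{-p},\qquad V(1+p)=1+e^{-1}-p-e^{-p}.$$

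On ramp-I, (20) gives $m=-e^{-2p}$. At $t=2$ we find $P_1=\frac12(1-e^{-2})$ and

$$P_2=\int_0^1\Big[\int_\theta^1V(1+u)\,du\Big]^2d\theta=\frac{11}{6}e^{-2}+\frac{7}{12}e^{-1}-\frac{9}{20}.$$

Hence $m=\frac9{10}-\frac76e^{-1}-\frac83e^{-2}$ on plateau-II. Both results agree with [1]. We keep this distribution in the last two examples.

### An arbitrary pattern on plateau-II

At $t_0=2$, a pattern is stable precisely when its down spins are isolated and are separated by one or two up spins. Choose any translation invariant pattern of this kind, independently of the random fields, with magnetization $m_0\in[0,\frac13]$. It is quiet, because all sites are high.

The densities of down spins, isolated up spins and up pairs are $\frac12(1-m_0)$, $\frac12(1-3m_0)$ and $m_0$. Equations (20)–(23) give, on ramp-III,

$$m=1-(1-m_0)(1-p)-(1-3m_0)p^2(1-p)-2m_0\big[2p(1-p)-p^2(1-p)^2\big]. \tag{24}$$

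The curve depends on the pattern only through $m_0$. Its initial slope is $1-5m_0$. For $m_0>\frac15$, the magnetization of the infinite chain therefore begins by decreasing in an increasing field.

### A domain wall on plateau-I

Our last example is not quiet. At $t_0=1$, take an alternating state with one doublet of down spins, at sites $-1$ and $0$. Increase the field along ramp-II, and suppose $\theta_0<\theta_{-1}$.

Site 0 rises at $p=\sigma_0=\theta_0$. By the mirror images of (5) and (7), site $2k$ rises at $p=\sigma_k=\sigma_{k-1}\vee\theta_{2k}$, provided that site $2k-2$ rises on this ramp and $\sigma_k<\theta_{2k-1}$. Otherwise it stays down on this ramp. Any number of the $\sigma_k$ can coincide, so avalanches of unbounded length occur.

Let $A_k(p)$ be the probability that $\theta_0<\theta_{-1}$ and that site $2k$ has risen by $p$. Then

$$A_0'=1-p,\qquad A_k'=(1-p)\,(pA_{k-1})',\qquad A_k(0)=0 .$$

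The sum $A=\sum_kA_k$ therefore satisfies

$$(1-p+p^2)A'=(1-p)(1+A).$$

The doublet is at its original position with probability $(1-p)^2$. It is at sites $(2k+1,2k+2)$ with probability $(1-p)^2A_k$, and likewise on the left. Solving for $A$, we find that it survives with probability

$$S(p)=(1-p)^2\left\{\frac{2}{\sqrt{1-p+p^2}}\exp\left[\frac1{\sqrt3}\Big(\frac\pi6+\arctan\frac{2p-1}{\sqrt3}\Big)\right]-1\right\}. \tag{25}$$

When the doublet disappears, it is replaced by a pair of up spins. The mean increase of $\sum_is_i$ is thus $2[1-S(p)]$.

## 8. Discussion

We have solved the slowly driven anti-ferromagnetic chain without either restriction of [1]:

1. The initial state may be any stable state, and may be correlated in any way with the random fields. The solutions in [1–3] start from saturation.
2. The random field may have any continuous distribution, bounded or not.

The dynamics is not abelian, but a spin which is set can fall only after both its neighbors are set. This separates the problem into the recursion (5)–(7) and a correction of finite range.

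For a general ensemble, the magnetization is the integral (17) over a fixed number of sites, and we do not claim an elementary form for it. An unstable initial configuration must first be relaxed at fixed field, and the outcome depends on the order of the updates [3]. We have not calculated the statistics of that relaxation. Equation (12) applies to its outcome, whichever order is used. Our proofs use the equality of the bonds and the fact that each site has two neighbors, so unequal bonds and higher coordination numbers are not covered.

## References

[1] P. Shukla, R. Roy and E. Ray, Physica A **276**, 365 (2000); cond-mat/9910169.

[2] P. Shukla, R. Roy and E. Ray, Physica A **275**, 380 (2000); cond-mat/9910021.

[3] L. Kurbah and P. Shukla, *Hysteresis in anti-ferromagnetic random-field Ising model at zero temperature*, arXiv:1104.0586 (2011).

[4] P. Shukla and R. Kharwanlang, *Hysteresis in ferromagnetic random field Ising model with an arbitrary initial state*, cond-mat/0406749 (2004).

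[5] J. M. Deutsch, A. Dhar and O. Narayan, Phys. Rev. Lett. **92**, 227203 (2004); cond-mat/0310484.

[6] J. W. Evans, Rev. Mod. Phys. **65**, 1281 (1993).

[7] Y. Kanoria and A. Montanari, *Majority dynamics on trees and the dynamic cavity method*, Ann. Appl. Probab. **21** (2011); arXiv:0907.0449.

[8] A. Y. Lokhov, M. Mézard and L. Zdeborová, Phys. Rev. E **91**, 012811 (2015); arXiv:1407.1255.
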